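\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ai}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\can}{can}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mth}[thm]{Main theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem*{tute}{Note on notation}

\begin{document}

\title{The denominators in the obstruction to excision}
\author{Claude}
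\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\to B$ be a ring homomorphism which maps an ideal $I$ bijectively onto an ideal of $B$. Corti\~nas proved that the birelative groups $K_n(A,B:I)$ and $HC_{n-1}(A,B:I)$ are rationally isomorphic. We show that, for derived cyclic homology, there is a natural isomorphism
$$
K_n(A,B:I)[1/n!]\cong HC_{n-1}(A,B:I)[1/n!],
$$
and that every prime $p\le n$ has to be inverted. Integrally the two groups are related by natural isogenies of explicit degree. The least common denominator of Corti\~nas' isomorphism divides $n!$ and has the same odd part as $n!$. The denominator of its inverse, taken with $p$-adic coefficients, is $n!\,\fl{n/2}!$ up to a factor $e^{O(n)}$.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

A {\it Milnor triple} $(A,B:I)$ consists of a homomorphism $A\to B$ of not necessarily unital rings and an ideal $I$ of $A$ which is mapped bijectively onto an ideal of $B$. A functor $F$ from rings to spectra satisfies excision for the triple when the birelative spectrum
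$$
F(A,B:I)=\fib(F(A:I)\to F(B:I))
$$
vanishes. Corti\~nas \cite[0.1, 0.2]{co} proved that the Jones-Goodwillie character $ch$ identifies rational birelative $K$-theory with the birelative negative cyclic homology $HN$ of the rationalized triple. By \cite{cq}, the norm map identifies the latter with shifted cyclic homology. The result is an isomorphism
\begin{equation}\label{nu}
\nu_n:K_n(A,B:I)\otimes\Q\overset{\sim}{\to}HC_{n-1}(A,B:I)\otimes\Q .
\end{equation}
This paper is about the denominators of \eqref{nu}. From now on $HC$ is derived cyclic homology over $\Z$. It agrees with the classical theory for torsion-free rings, and rationally for all rings. Put
$$
M_n=4^{n-1}\,n!\,\fl{n/2}!\qquad(n\ge1).
$$

\begin{mth}\label{mt}
For every Milnor triple and every $n\ge1$ there are natural homomorphisms
$$
\lambda_n:K_n(A,B:I)\rightleftarrows HC_{n-1}(A,B:I):\mu_n
$$
such that $\lambda_n\otimes\Q=n!\,\nu_n$ and both composites are multiplication by $n!\,M_n$. They come from natural maps between the spectra $\tau_{\le n}K(A,B:I)$ and $\tau_{\le n}\Sigma HC(A,B:I)$, whose composites are again multiplication by $n!\,M_n$.
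\end{mth}

Every prime factor of $M_n$ divides $n!$, so we obtain the following.

\begin{cor}\label{range}
The map $\lambda_n/n!$ is a natural isomorphism
$$
K_n(A,B:I)[1/n!]\cong HC_{n-1}(A,B:I)[1/n!]
$$
which lifts $\nu_n$. If $n!$ acts invertibly on $I$, then it acts invertibly on both groups, and $K_n(A,B:I)\cong HC_{n-1}(A,B:I)$.
\end{cor}

For example, the obstructions to excision in $K$-theory and in cyclic homology agree for $\F_p$-algebras in all degrees $n<p$. Since \ref{mt} holds for spectra, it also applies to their $p$-completions. With no condition on the triple, $\lambda_n/n!$ is therefore an isomorphism
\begin{equation}\label{nup}
\nu_{n,p}:K_n(A,B:I;\Z_p)[1/p]\overset{\sim}{\to}HC_{n-1}(A,B:I;\Z_p)[1/p].
\end{equation}

Our second theorem says how close these results are to being optimal. Call a homomorphism $G\otimes\Q\to G'\otimes\Q$ {\it integral} if it carries the image of $G$ into that of $G'$. Let $d_n$ be the least positive integer such that $d_n\nu_n$ is integral for all Milnor triples. Let $e_n$ be the least positive integer such that $e_n\nu_{n,p}^{-1}$ is integral for all Milnor triples and all primes $p$. By \ref{mt}, $d_n$ divides $n!$ and $e_n$ divides $M_n$.

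\begin{thm}\label{sharp}
{\rm(a)} For every prime $p\le n$ there is a Milnor triple for which the groups $K_n(A,B:I)_{(p)}$ and $HC_{n-1}(A,B:I)_{(p)}$ are not isomorphic.

{\rm(b)} The quotient $n!/d_n$ is a power of $2$.

{\rm(c)} There is an absolute constant $\kappa$ with $M_n/e_n\le\kappa^n$. In particular $\ln e_n=\frac32n\ln n+O(n)$.
\end{thm}

Thus the set of primes in \ref{range} is exactly right, and so is the constant $n!$ at every odd prime. We do not determine the $2$-primary part of $d_n$ or the exact value of $e_n$, and we prove (c) only with $p$-adic coefficients.

\smallskip

We now describe earlier work. Geller and Weibel computed $K_1(A,B:I)$ in \cite{gw}, and the characteristic zero comparison was conjectured in \cite{grw}. Corti\~nas' theorem gives an isomorphism without rationalization when $A$ and $B$ are $\Q$-algebras. The later integral results replace cyclic homology by topological cyclic homology $TC$. Geisser and Hesselholt \cite{gh1} showed that birelative $K$ and $TC$ agree with finite coefficients. Dundas and Kittang \cite{dk} proved this integrally under a surjectivity hypothesis, and Land and Tamme \cite{lt} proved it in general. When $p$ is nilpotent, the birelative $K$-groups have bounded $p$-power exponent \cite{gh2,lt}. None of these results compares the torsion of $K(A,B:I)$ with that of $HC(A,B:I)$.

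Comparisons of that kind are known for the singly relative groups which appear in Goodwillie's theorem \cite{goo}. For an ideal with $I^m=0$, Brun \cite{brun} identified the $p$-adic groups $K_n$ and $HC_{n-1}$ when $n<p/(m-1)-2$. Beilinson \cite{bei} and Antieau, Mathew, Morrow and Nikolaus \cite{ammn} constructed isogenies in all degrees for $p$-adic rings relative to the ideal $(p)$. Their constants are made explicit only in a range of low degrees. We use ideas from these papers, as indicated below.

\smallskip

\noindent{\it Sketch of the proofs.}

\smallskip

\noindent a) {\it The weight filtration} (Section \ref{weights}). For a connective $\Z$-algebra $C$ we filter $THH(C)$ by means of the Postnikov filtration of $C$. Filtering $TC$ in this way is Brun's method. The piece of weight $w$ is $w$-connective, and after tensoring with $\Z$ its Tate construction is killed by $w$. This refines the vanishing of periodic homology in positive weights used in \cite{goo,dk}. Only the weights $w\le n$ matter in degree $n$, which explains $n!$.

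\smallskip

\noindent b) {\it Goodwillie's theorem with denominators} (Section \ref{good}). As in \cite{ammn}, we compare $TC$ with homotopy orbits inside the homotopy fixed points. To keep the constant linear in $n!$, we merge the weight filtration with a reindexed Adams tower of the sphere. The passage from $THH$ to $HH$ accounts for $\fl{n/2}!$.

\smallskip

\noindent c) {\it Reduction to connective algebras} (Section \ref{pf}). The main theorem of \cite{lt} converts (b) into \ref{mt}.

\smallskip

\noindent d) {\it Lower bounds} (Section \ref{low}). We build a Milnor triple of monoid algebras over a perfectoid ring. Equivariant obstruction theory shows that, in certain weights, the ring $A$ contributes nothing to the birelative term. In those weights $TC$ can be computed in the manner of \cite{hm,sp} and \cite[\S12]{bs}, and the denominator $n!$ appears. An infinite product then turns this $p$-adic example into an integral one.

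\smallskip

The Appendix contains two facts on cyclic bar constructions which are needed for (d).

\begin{tute}
We work with $\infty$-categories, and tensor products of spectra are over the sphere $\Sph$. A spectrum is {\it $m$-connective} if its homotopy vanishes below degree $m$. We write $HH$ for derived Hochschild homology over $\Z$, so $HC=HH_{hS^1}$ and $HN=HH^{hS^1}$. For a spectrum $Z$ with circle action there is the norm sequence
$$
\Sigma Z_{hS^1}\overset{\Nm}\longrightarrow Z^{hS^1}\overset{\can}\longrightarrow Z^{tS^1}.
$$
Birelative spectra are computed after adjoining units to $A$ and $B$. This changes nothing if $A\to B$ is already unital.
\end{tute}

\section{The weight filtration}\label{weights}

\noindent{\sc Summary.} We filter the relative $THH$ of a connective algebra, bound the torsion in the Tate constructions of the layers (\ref{tate}), and estimate the connectivity of $TC$ (\ref{conn}). We also construct a matching filtration on the sphere (\ref{sphere}).\qed

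\bigskip

An object of a stable $\infty$-category is {\it killed by $N$} if $N$ times its identity is null. A map $f$ is an {\it $N$-isogeny} if there is a map $f^\dagger$ such that $ff^\dagger$ and $f^\dagger f$ are both homotopic to multiplication by $N$. In this section and the next, these notions refer to the category of functors of a connective $\Z$-algebra $C$. All maps and homotopies are thus natural in $C$.

\begin{lem}\label{isog}
{\rm(a)} An extension of objects killed by $N$ and by $N'$ is killed by $NN'$.

{\rm(b)} If the cofibre of $f$ is killed by $N$, then $f$ is an $N$-isogeny.

{\rm(c)} If $f$ is an $N$-isogeny and $gf$ is an $N'$-isogeny, then $g$ is an $NN'$-isogeny.
\end{lem}
\begin{proof}
Part (a) is clear, and for (c) take $g^\dagger=Nf(gf)^\dagger$. For (b), let $f:P\to Q$ have cofibre $R$, and consider the cofibre sequence of arrows
$$
(P=P)\to(P\to Q)\to(0\to R).
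$$
Maps from the middle term to the last are the same as endomorphisms of $R$. Hence $N$ times the second map is null, and multiplication by $N$ on the middle term lifts to the first term. Such a lift is a map $f^\dagger:Q\to P$ as required.
\end{proof}

Put
$$
X=\fib(THH(C)\to THH(\pi_0C)),\qquad Y=\fib(HH(C)\to HH(\pi_0C)).
$$
Then $Y=X\otimes_{THH(\Z)}\Z$ as spectra with circle action. The connective covers $\tau_{\ge w}C$ make $C$ a filtered algebra, with associated graded algebra $\gr C$. This induces filtrations
$$
X=F^1X\leftarrow F^2X\leftarrow\cdots,\qquad Y=F^1Y\leftarrow F^2Y\leftarrow\cdots,
$$
compatible with $X\to Y$. The spectra $F^wX$ and $F^wY$ are $w$-connective. The layers $\gr^wX$ and $\gr^wY$ are the parts of weight $w$ of $THH(\gr C)$ and $HH(\gr C)$. For each prime $p$ the Frobenius refines to a map of towers $F^wX\to(F^{pw}X)^{tC_p}$ \cite[Appendix A]{ammn}. Hence $F^*X$ is a tower of cyclotomic spectra, and all Frobenius maps of $\gr^wX$ are null.

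For a bounded below cyclotomic spectrum $Z$ there is a fibre sequence
\begin{equation}\label{ns}
TC(Z)\to Z^{hS^1}\overset{\can-\varphi}{\longrightarrow}(Z^{tS^1})^\wedge,
\end{equation}
where $\wedge$ is profinite completion \cite[Cor.~1.5]{ns}. If $L$ is a spectrum, then $Z\otimes L$ is again cyclotomic, with trivial action on $L$.

\begin{lem}\label{tate}
Let $w\ge1$, and let $Z$ be $\gr^wY$, or $\gr^wX\otimes L$ for a bounded below spectrum $L$. Then $Z^{tS^1}$ is profinitely complete. It is killed by $w$ if $Z=\gr^wY$ or if $L$ is a $\Z$-module.
\end{lem}
\begin{proof}
A nonnegatively graded algebra $G$ has a natural algebra map $G\to G\otimes\Sph[t]$, which sends $G_w$ to $G_wt^w$ and is split by $t\mapsto1$. The part of weight $w$ of $THH(\Sph[t])$ is $\Sigma^\infty_+S^1/C_w$. Taking $G=\gr C$, we see that $Z$ is an equivariant retract of $Z\otimes(S^1/C_w)_+$. Therefore $Z^{tS^1}$ is a retract of $\Sigma Z^{tC_w}$.

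The spectrum $Z^{tC_w}$ is the limit of the $(\tau_{\le k}Z)^{tC_w}$ \cite[Lemma I.2.6]{ns}. Each of these is killed by a power of $w$, so the limit is complete. In the two special cases $Z$ is an equivariant $\Z$-module. Then $Z^{tC_w}$ is a module over $\Z^{tC_w}$, and $\pi_0\Z^{tC_w}=\Z/w$.
\end{proof}

By \ref{tate} and \ref{isog},
\begin{equation}\label{ynorm}
\Nm:\Sigma(Y/F^{k+1}Y)_{hS^1}\to(Y/F^{k+1}Y)^{hS^1}\quad\text{is a $k!$-isogeny.}
\end{equation}

\begin{lem}\label{conn}
Let $G^1\leftarrow G^2\leftarrow\cdots$ be a tower of cyclotomic spectra, and $e\in\Z$. Assume that $G^j$ is $(j+e)$-connective, and that each layer is a finite sum of spectra $\gr^wX\otimes L$ as in \ref{tate}. Then $TC(G^j)$ is $(j+e+1)$-connective.
\end{lem}
\begin{proof}
A layer $Z=G^k/G^{k+1}$ has null Frobenius maps, and $Z^{tS^1}$ is complete. By \eqref{ns}, $TC(Z)\simeq\Sigma Z_{hS^1}$, which is $(k+e+1)$-connective. Homotopy orbits, homotopy fixed points and Tate constructions all converge along a tower whose connectivity tends to infinity. Hence $TC(G^j)=\lim_kTC(G^j/G^k)$, and the lemma follows.
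\end{proof}

Write $\fib(\Sph\to\Z)=\bigoplus_pL_p$ as the sum of its $p$-primary parts. The spectrum $L_p$ is $(2p-3)$-connective. The map $L_p\to\Sph$ induces maps $L_p^{\otimes(s+1)}\to L_p^{\otimes s}$. For $s\ge1$ the cofibre is $\Z\otimes L_p^{\otimes s}$, and
\begin{equation}\label{cartan}
\text{the $\Z$-module $\Z\otimes L_p^{\otimes s}$ is killed by $p$.}
\end{equation}
Indeed, by Cartan's computation \cite{car}, the $p$-primary part of $\pi_k(\Z\otimes\Z)$ is killed by $p$ for $k>0$. This gives the case $s=1$, which implies the others. Let $\Sph^\flat$ be the cofibre of $L_2\to\Sph$.

\begin{lem}\label{sphere}
There is a tower $\Sph^\flat=F^0\leftarrow F^1\leftarrow\cdots$ such that $F^s$ is $s$-connective, $\gr^0=\Z$, and $\gr^s$ is a $\Z$-module killed by $s$.
\end{lem}
\begin{proof}
For $s\ge1$ put $F^s=\bigoplus_{p\text{ odd}}L_p^{\otimes\lceil s/p\rceil}$. This is $s$-connective because $2p-3\ge p$. The layer $\gr^s$ is the sum of the $\Z\otimes L_p^{\otimes s/p}$ over the odd primes $p$ dividing $s$. Now use \eqref{cartan}.
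\end{proof}

\section{Goodwillie's theorem with denominators}\label{good}

\noindent{\sc Summary.} We prove the analogue of \ref{mt} for the map $C\to\pi_0C$ (Theorem \ref{rel}), and record how the resulting map is determined by the Chern character (Corollary \ref{char}).\qed

\bigskip

Let $K^{rel}=\fib(K(C)\to K(\pi_0C))$. The cyclotomic trace is an equivalence $K^{rel}\simeq TC(X)$ \cite[Thm.~7.0.0.2]{dgm}, and the Jones-Goodwillie character is the composite
$$
ch:K^{rel}\simeq TC(X)\to X^{hS^1}\to Y^{hS^1}.
$$
Fix $n\ge1$ and put $\bar Y=Y/F^{n+1}Y$. The map $\Sigma Y_{hS^1}\to\Sigma\bar Y_{hS^1}$ has $(n+2)$-connective fibre, so it is an equivalence on $\tau_{\le n+1}$.

\begin{thm}\label{rel}
There are natural maps
$$
\lambda:\tau_{\le n+1}K^{rel}\rightleftarrows\tau_{\le n+1}\Sigma Y_{hS^1}:\mu
$$
whose composites are both multiplication by $n!\,M_n$. Moreover $\Nm\circ\lambda=n!\,ch$ as maps to $\tau_{\le n+1}\bar Y^{hS^1}$.
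\end{thm}
\begin{proof}
Let $G^*$ be the tensor product of the tower $F^*X$ with the tower of \ref{sphere}. It is a tower of cyclotomic spectra with $G^1=X\otimes\Sph^\flat$. The spectrum $G^j$ is $j$-connective, and
$$
\gr^jG=\bigoplus_{w+s=j,\ w\ge1,\ s\ge0}\gr^wX\otimes\gr^s\Sph^\flat .
$$
Put $\bar X=G^1/G^{n+1}$. The maps $\Sph^\flat\to\Z$ and $X\otimes\Z\to Y$ induce an equivariant map $\bar X\to\bar Y$ which extends $X\to\bar Y$. Consider the zigzag
$$
TC(X)\overset{\alpha}\to TC(\bar X)\overset{\iota}\to\bar X^{hS^1}\overset{\Nm}\longleftarrow\Sigma\bar X_{hS^1}\overset{\rho}\to\Sigma\bar Y_{hS^1}.
$$
We show that each of the four maps is an isogeny after applying $\tau_{\le n+1}$.

\smallskip

\noindent{\it Step 1: $\iota$ and $\Nm$ are $n!$-isogenies.} The Tate construction of $\gr^wX\otimes\gr^s\Sph^\flat$ is killed by $w$, by \ref{tate}, and by $s$, by \ref{sphere}. Hence it is killed by $w+s$. Thus $(\gr^jG)^{tS^1}$ is killed by $j$, and $\bar X^{tS^1}$ is killed by $n!$. In particular $\bar X^{tS^1}$ is complete, so by \eqref{ns} it is the cofibre of both $\iota$ and $\Nm$. Apply \ref{isog}(b).

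\smallskip

\noindent{\it Step 2: $\tau_{\le n+1}\alpha$ is a $2^{n-1}$-isogeny.} Let $\Sph_n$ be the cofibre of $L_2^{\otimes n}\to\Sph$. Factor $X\to\bar X$ as
$$
X\to X\otimes\Sph_n\to X\otimes\Sph^\flat\to\bar X .
$$
The outer maps have fibres $X\otimes L_2^{\otimes n}$ and $G^{n+1}$. By \ref{conn}, the $TC$ of each is $(n+2)$-connective. The fibre of $\Sph_n\to\Sph^\flat$ is $L_2/L_2^{\otimes n}$, which is killed by $2^{n-1}$ by \eqref{cartan}. This proves the claim. The same argument shows that $\Sigma X_{hS^1}\to\Sigma\bar X_{hS^1}$ is a $2^{n-1}$-isogeny on $\tau_{\le n+1}$.

\smallskip

\noindent{\it Step 3: $\tau_{\le n+1}\rho$ is a $2^{n-1}\fl{n/2}!$-isogeny.} By Step 2 and \ref{isog}(c), it suffices to prove that $\Sigma X_{hS^1}\to\Sigma Y_{hS^1}$ is a $\fl{n/2}!$-isogeny on $\tau_{\le n+1}$. Put $R=THH(\Z)$ and factor $X\to Y$ as
$$
X\to X\otimes_R\tau_{\le n-1}R\to X\otimes_R\Z .
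$$
The first map has $(n+1)$-connective fibre. By B\"okstedt's theorem (see \cite{lm}), the only nonzero positive homotopy groups of $R$ are the groups $\pi_{2j-1}R=\Z/j$. The heart of the category of equivariant $R$-modules is the category of abelian groups. So the fibre of $\tau_{\le n-1}R\to\Z$ is an iterated extension of equivariant $R$-modules killed by $j$, one for each $j\le n/2$. It is therefore killed by $\fl{n/2}!$, and so is the fibre of the second map.

\smallskip

Finally put
$$
\lambda=\rho\circ\Nm^\dagger\circ\,\iota\circ\alpha,\qquad\mu=\alpha^\dagger\circ\iota^\dagger\circ\Nm\circ\,\rho^\dagger .
$$
Both composites are multiplication by $2^{n-1}\cdot n!\cdot n!\cdot2^{n-1}\fl{n/2}!=n!\,M_n$. The last assertion follows from $\Nm\circ\Nm^\dagger=n!$ and the naturality of the norm for $\bar X\to\bar Y$.
\end{proof}

\begin{cor}\label{char}
Let $z\in\pi_{n+1}((K^{rel})^\wedge_p)$, and let $q:Y\to\cY$ be an equivariant map to a $p$-complete spectrum which is bounded above. Then
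$$
\Nm(q\lambda z)=n!\,q(ch\,z)\quad\text{in }\pi_{n+1}(\cY^{hS^1})[1/p].
$$
\end{cor}
\begin{proof}
The map $q$ factors through $Y/F^{k+1}Y$ for some $k\ge n$. The projection $Y/F^{k+1}Y\to\bar Y$ is an equivalence on $\tau_{\le n}$ of homotopy orbits. By \eqref{ynorm}, it therefore induces a rational isomorphism on $\pi_{n+1}$ of $p$-completed homotopy fixed points. So it is enough to check the identity for $\bar Y$, where it holds by \ref{rel}.
\end{proof}

The same argument shows that the map \eqref{nup} does not depend on the choices made in constructing $\lambda$.

\section{Proof of the main theorem}\label{pf}

\noindent{\sc Summary.} We deduce \ref{mt} and \ref{range} from \ref{rel} and the theorem of Land and Tamme.\qed

\bigskip

We may assume that $A\to B$ is unital. We use the following result \cite[Main Theorem, Rem.~1.18, Ex.~2.9]{lt}. There is a $\Z$-algebra $C$, natural in the triple, with maps $A/I\to C\leftarrow B$ and $C\to B/I$. Its underlying spectrum is the derived tensor product $A/I\otimes_AB$, so $C$ is connective and $\pi_0C=B/I$. Every localizing invariant $F$ of $\Z$-linear categories sends the square formed by $A$, $B$, $A/I$ and $C$ to a pullback square. Consequently
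\begin{equation}\label{odot}
\Sigma F(A,B:I)\simeq\fib(F(C)\to F(\pi_0C)),
\end{equation}
naturally in $F$ and in the triple. Applying \eqref{odot} to $K$ and $HC$, we obtain $\lambda_n$ and $\mu_n$ from \ref{rel}.

It remains to identify $\lambda_n\otimes\Q$. By definition $\Nm\circ\nu_n=ch$ in $\pi_{n+1}(Y\otimes\Q)^{hS^1}$, and hence also in $\pi_{n+1}(\bar Y\otimes\Q)^{hS^1}$. The norm of $\bar Y\otimes\Q$ is an equivalence, by \eqref{ynorm} applied to $C\otimes\Q$. The last assertion of \ref{rel} now gives $\lambda_n\otimes\Q=n!\,\nu_n$. This proves \ref{mt}, and with it the first part of \ref{range}.

Suppose that a prime $p$ acts invertibly on $I$. Then $C/p\simeq B/p\simeq(B/I)/p$, so $X/p=Y/p=0$. Hence $p$ acts invertibly on $TC(X)$ and on $Y_{hS^1}$. This gives the second part of \ref{range}.\qed

\section{Lower bounds}\label{low}

\noindent{\sc Summary.} We prove Theorem \ref{sharp}. Part (a) follows from the known $K$-theory of the dual numbers. For (b) and (c) we construct one triple for each odd prime $p\le n$. We find a computable quotient of its birelative theories (\ref{quot}), and describe $\nu_{n,p}$ on that quotient (\ref{calc}).\qed

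\bigskip

\begin{proof}[Proof of \ref{sharp}(a)]
Let $S\Z$ be Karoubi's suspension of $\Z$. It is a flat ring, and tensoring with it suspends both $K$ and $HH$ (see \cite[\S2]{co} and \cite{wod}). We may therefore assume $n=p$.

We use a triple of the kind considered by Swan \cite{swan}. Let $A=\F_p[\epsilon]/\epsilon^2$ and $I=(\epsilon)$. Let $B$ be the ring of upper triangular $2\times2$ matrices over $\F_p$, and send $\epsilon$ to $e_{12}$. Both $K(B:I)$ and $HH(B:I)$ vanish, so the birelative groups are the relative groups of $(A:I)$.

By \cite{hm}, $K_{2j}(A:I)=0$ and $K_{2j-1}(A:I)=\mathbf W_{2j}(\F_p)/V_2\mathbf W_j(\F_p)$, where $\mathbf W$ denotes big Witt vectors. So $K_p(A:I)$ is zero if $p=2$, and contains $\Z/p^2$ if $p$ is odd. On the other hand, the description of the cyclic bar construction in \cite{hm} gives
$$
HC(A:I)=\bigoplus_{w\ge1}(HH(\F_p)\otimes S^{w-1})_{hC_w},
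$$
where $S^{w-1}$ is the sphere of the reduced regular representation. In degree $p-1$, the terms with $w<p$ are $\F_p$-vector spaces, the term $w=p$ is $\F_p$, and the others vanish. Thus $HC_{p-1}(A:I)$ is a nonzero $\F_p$-vector space.
\end{proof}

\begin{notation}\label{ex}
Fix an odd prime $p\le n$, and put
$$
i=\lceil n/2\rceil,\qquad c=n+2-2i\in\{1,2\},\qquad b=i-1+1/p .
$$
Note that $i\ge2$. For $j\ge0$ put $\alpha_j=\fl{n/p^j}$ and $\beta_j=\fl{b/p^j}$. Put $m_0=0$ and
\begin{equation}\label{mj}
m_j=i-\alpha_j-\beta_j\ge i(1-3/p)\ge0\qquad(j\ge1).
\end{equation}
We shall also need that
\begin{equation}\label{dim}
\fl{n/l}\le c+2\fl{b/l}\qquad(l\ge1).
\end{equation}
To see this, let $k=\fl{b/l}+1$. Then $lk>b$, so $lk\ge i$. Hence $n\le2i\le2lk$, and the first inequality is strict when $c=1$.

Let $\Pi$ be the pointed monoid $\{x^s:s\in\Z[1/p],\ s\ge0\}\cup\{0\}$. Let $\bar\Pi$ be its quotient by the $x^s$ with $s\ge1$, and put $\Gamma=\bar\Pi\wedge(\Z^c)_+$. Let $\cO$ be the ring of integers of $\mathbb C_p$. Our triple is
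$$
B=\cO[\Pi\wedge\Gamma],\qquad I=xB,\qquad A=\cO[\Pi]+I,
$$
where $x$ lies in the factor $\Pi$. All of $A$, $B$, $A/I$ and $B/I$ are pointed monoid algebras.
\end{notation}

Up to the end of the proof of \ref{sharp}(c), all spectra are $p$-completed and cyclotomic structures are $p$-typical. Put $E=THH(\cO)$ and $H=\tau_{\le2n}HH(\cO)$.

For a pointed monoid $M$ we have $THH(\cO[M])=E\otimes B^{cy}(M)$, where $B^{cy}$ is the cyclic bar construction. For each $l\ge1$ there is a homeomorphism $B^{cy}(M)\cong B^{cy}(M)^{C_l}$ which multiplies weights by $l$. The Frobenius is induced by that of $E$ and by this homeomorphism for $l=p$ (see \cite{bhm}, \cite[\S IV.3]{ns}, \cite{sp}).

Write $\Pi(a)$ and $\bar\Pi(a)$ for the parts of weight $a$ of $B^{cy}(\Pi)$ and $B^{cy}(\bar\Pi)$. By \ref{spheres}, they are $p$-adic spheres of dimensions $0$ and $2\fl a$. Put
$$
T(a)=\fib(\Sigma^\infty\Pi(a)\to\Sigma^\infty\bar\Pi(a)).
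$$
This spectrum is zero for $a<1$. For $a\ge1$ it is connective, with $\pi_0=\Z_p$. For a pointed $S^1$-space $W$ consider the finite sum
$$
\cX(W)=\bigoplus_{j\ge0}E\otimes T(n/p^j)\otimes W^{C_{p^j}},
$$
where $S^1\cong S^1/C_{p^j}$ acts on the fixed points. It is a cyclotomic spectrum, functorially in $W$. Its Frobenius is zero on the summand $j=0$. For $j\ge1$ it maps the $j$-th summand to the Tate construction of the $(j-1)$-st, using the inclusion of fixed points on the last factor. Define the equivariant spectrum $\cY(W)$ by the same formula, with $H$ in place of $E$. Finally put
$$
Z=\bar\Pi(b)\wedge S^c,\qquad\cX=\cX(Z)=\bigoplus_j\cX_j,\qquad\cY=\cY(Z)=\bigoplus_j\cY_j,
$$
with trivial action on $S^c$. The spectrum $\cY$ is bounded above.

By \eqref{odot}, the spectra $X$ and $Y$ attached to our triple are the cofibres of $THH(A:I)\to THH(B:I)$ and $HH(A:I)\to HH(B:I)$.

\begin{prop}\label{quot}
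There are a cyclotomic map $X\to\cX$ and a compatible equivariant map $Y\to\cY$ which induce surjections
$$
K_n(A,B:I;\Z_p)\to\pi_{n+1}TC(\cX),\qquad HC_{n-1}(A,B:I;\Z_p)\to\pi_n\cY_{hS^1}.
$$
The construction of the maps is natural in the coefficient ring $\cO$.
\end{prop}
\begin{proof}
We first define the maps on $THH(B:I)=E\otimes\bigoplus_aT(a)\otimes B^{cy}(\Gamma)$. This spectrum is graded by $\Z[1/p]\times\Z[1/p]\times\Z^c$. The weights $p^r(n,b,0)$ with $r\in\Z$ span a cyclotomic direct summand. The quotient of this summand by the weights with $r\ge1$ is $\cX(W)$, where $W$ is the part of $B^{cy}(\Gamma)$ of weight $(b,0)$. The part divided out is $2\fl{pb}$-connective, and
$$
2\fl{pb}\ge6(i-1)\ge2i+2\ge n+2 .
$$
Since $TC$ lowers connectivity by at most one \cite[\S2.1]{ammn}, the map $THH(B:I)\to\cX(W)$ is onto on $\pi_{n+1}TC$.

The weight zero part of $B^{cy}(\Z^c)$ maps equivariantly to the space of contractible loops in a $c$-dimensional torus $\mathbf T$. This map is an equivalence on the fixed points of finite subgroups \cite{bhm}. The space of contractible loops retracts equivariantly onto the constant loops. Hence $\cX(W)\simeq\cX(\bar\Pi(b))\otimes\mathbf T_+$. Collapsing $\mathbf T$ to its top cell gives an equivariant map $W\to Z$, and $\cX(W)\to\cX$ has a section. We obtain a map
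$$
q:THH(B:I)\to\cX
$$
which is onto on $\pi_{n+1}TC$. Likewise we obtain $HH(B:I)\to\cY$. It is the projection onto an equivariant retract, followed by the truncation $HH(\cO)\to H$, so it is onto on $\pi_n$ of homotopy orbits.

Next we show that $q$ is null on $THH(A:I)$. Let $W'\subset W$ be the cyclic subset of simplices with at most $n$ entries different from $1$. Its fixed points under $C_l$ are the simplices of weight $(b/l,0)$ with at most $\fl{n/l}$ such entries. A monomial $x^s\gamma$ of $A$ with $\gamma\ne1$ has $s\ge1$. So, for the monoid of $A$, a simplex of $x$-weight $n/p^j$ has at most $\alpha_j$ entries with $\gamma\neq1$. The same holds trivially for the monoid of $A/I$. Therefore $THH(A:I)\to\cX(W)$ factors through $\cX(W')$. It now suffices to show that $W'\to Z$ is equivariantly nullhomotopic.

The space $W'$ is an $S^1$-CW complex \cite{fg}. Apart from the base point, its cells have the form $S^1/C_l\times D^d$. A nondegenerate $k$-simplex has at least $k$ entries different from $1$. So $W'^{C_l}$ has dimension at most $\fl{n/l}$, and such a cell has $d<\fl{n/l}$. On the other hand $Z^{C_l}=\bar\Pi(b/l)\wedge S^c$, which is a point if $b/l\notin\Z[1/p]$. As $b/l$ is not an integer, \ref{spheres} and the Hurewicz theorem give $\pi_dZ^{C_l}=0$ for $d<c+2\fl{b/l}$. By \eqref{dim}, a nullhomotopy extends over every cell.

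This nullhomotopy is a homotopy of maps of spaces. It therefore works simultaneously for $THH$ and $HH$, and for every coefficient ring. So the maps extend compatibly over the cofibres $X$ and $Y$, and the extensions are surjective as claimed. Recall here that $K_n(A,B:I;\Z_p)=\pi_{n+1}TC(X)$.
\end{proof}

We recall the following from \cite[Prop.~5.15, \S6]{bms}. The ring $\Ai=\pi_0E^{hS^1}$ is Fontaine's domain $A_{\inf}$. It has a Frobenius automorphism $\varphi$ and a surjection $\theta:\Ai\to\cO$ with kernel $\xi\Ai$. For $j\ge1$ we have $\theta\varphi^j(\xi)\in p\cO^\times$. The spectra $E$, $E^{hS^1}$ and $E^{tS^1}$ have even homotopy. The $\Ai$-module $\pi_{2k}E^{tS^1}$ is free of rank one, and $\can$ identifies $\pi_{2k}E^{hS^1}$ with $\xi^{\max(k,0)}\pi_{2k}E^{tS^1}$.

The ring $\D=\pi_0H^{hS^1}$ is the divided power envelope of $\theta$, modulo the step $\Fil^{n+1}$ of its divided power filtration. For $k\le n$ the layer $\gr^k\D$ is free over $\cO$ on $\xi^k/k!$. Thus $\D[1/p]=\Ai[1/p]/\xi^{n+1}$. The group $\pi_{2k}H^{tS^1}$ is free of rank one over $\D$, and $\pi_{2k}H^{hS^1}$ corresponds to $\Fil^k\D$.

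Let $J$ be the least index with $\alpha_J=0$. Define elements of $\Ai$ by
$$
\varepsilon_J=1,\qquad\varepsilon_{j-1}=\varphi(\xi^{\alpha_j}\varepsilon_j)\quad(1\le j\le J).
$$
Each $\theta(\varepsilon_j)$ is a unit times a power of $p$. By Legendre's formula,
\begin{equation}\label{euler}
\theta(\varepsilon_0)\cO=p^{\alpha_1+\alpha_2+\cdots}\cO=n!\,\cO .
\end{equation}

\begin{prop}\label{calc}
{\rm(a)} We have $\pi_{n+1}\cX_j^{hS^1}=\xi^{m_j}\Ai/\xi^{i-\beta_j}\varepsilon_j\Ai$. The image of $\pi_{n+1}TC(\cX)$ in the sum of these groups consists of the sequences $(z_0,\dots,z_J)$ with
\begin{equation}\label{frob}
z_{j-1}\equiv\varphi(z_j/\xi^{m_j})\pmod{\varepsilon_{j-1}}\qquad(1\le j\le J).
\end{equation}

{\rm(b)} We have $\pi_{n+1}(\cY_j^{hS^1})[1/p]=P_j:=\xi^{m_j}\Ai[1/p]/\xi^{i-\beta_j}\Ai[1/p]$. The norm identifies $\pi_n(\cY_j)_{hS^1}$ with the subgroup
$$
\Lambda_j=\varepsilon_j\cdot(\Fil^{m_j}\D/\Fil^{i-\beta_j}\D)\subset P_j .
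$$

{\rm(c)} If $z\in K_n(A,B:I;\Z_p)$ maps to the sequence $(z_j)$, then $\nu_{n,p}(z)$ maps to the class of $(z_j)$ in $\bigoplus P_j$.
\end{prop}
\begin{proof}
We have $\cX_j=\Sigma^c\fib(U_j\to V_j)$, where
$$
U_j=E\otimes\Pi(n/p^j)\otimes\bar\Pi(b/p^j),\qquad V_j=E\otimes\bar\Pi(n/p^j)\otimes\bar\Pi(b/p^j).
$$
By \ref{spheres} these are free $E$-modules of rank one, on classes of degrees $2\beta_j$ and $2(\alpha_j+\beta_j)$. By evenness the generators lift to homotopy fixed points, so the modules are equivariantly free. Hence
$$
\pi_{2i}U_j^{hS^1}=\xi^{i-\beta_j}\pi_{2i}U_j^{tS^1},\qquad\pi_{2i}V_j^{hS^1}=\xi^{m_j}\pi_{2i}V_j^{tS^1}.
$$
For $j\ge1$, \eqref{mj} and \ref{segal} show that the $\varphi$-semilinear Frobenius maps
$$
\pi_{2i}U_j^{hS^1}\to\pi_{2i}U_{j-1}^{tS^1},\qquad\pi_{2i}V_j^{hS^1}\to\pi_{2i}V_{j-1}^{tS^1}
$$
are bijective. Choose a generator $g_J$ of $\pi_{2i}V_J^{tS^1}$, and put $g_{j-1}=\varphi(\xi^{m_j}g_j)$. We use $g_j$ to identify $\pi_{2i}V_j^{tS^1}$ with $\Ai$.

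We claim that the image of $\pi_{2i}U_j^{tS^1}$ is $\varepsilon_j\Ai$. This holds for $j=J$, since $U_J=V_J$. If it holds for some $j\geq 1$, then the image of $\pi_{2i}U_j^{hS^1}$ is generated by $\xi^{\alpha_j}\varepsilon_j\cdot\xi^{m_j}g_j$. The Frobenius sends this element to $\varepsilon_{j-1}g_{j-1}$, which proves the claim for $j-1$.

Since $n+1-c=2i-1$, we obtain the stated formula for $\pi_{n+1}\cX_j^{hS^1}$, and also $\pi_{n+1}\cX_j^{tS^1}=\Ai/\varepsilon_j$. Part (a) now follows from \eqref{ns}.

Extending scalars from $E$ to $H$, we find
$$
\pi_{n+1}\cY_j^{hS^1}=\Fil^{m_j}\D/\varepsilon_j\Fil^{i-\beta_j}\D,\qquad\pi_{n+1}\cY_j^{tS^1}=\D/\varepsilon_j,\qquad\pi_{n+2}\cY_j^{tS^1}=0 .
$$
Here we use that $\varepsilon_j$ acts injectively on $\gr\D$. It is also invertible in $\D[1/p]$. So (b) follows from the norm sequence, and (c) follows from \ref{char}.
\end{proof}

Since $i-\beta_0=1$, the map $\theta$ identifies $P_0$ with $\cO[1/p]$. By \eqref{euler} it identifies $\Lambda_0$ with $n!\,\cO$.

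\begin{proof}[Proof of \ref{sharp}(c)]
Let $y\in\bigoplus\Lambda_j$ have $y_1=\varepsilon_1\xi^{m_1}/m_1!$, and all other components zero. By \ref{quot}, $y$ comes from $HC_{n-1}(A,B:I;\Z_p)$. By the definition of $e_n$ and by \ref{calc}, $e_ny$ is the class of a sequence $(z_j)$ satisfying \eqref{frob}. We regard the $z_j$ as elements of $\Ai$.

Each ring $\Ai/\xi^k$ is torsion-free, so $z_j\in\xi^{i-\beta_j}\Ai$ for $j\ne1$. We claim that $z_j\in\varepsilon_j\Ai$ for all $j\ge1$. This is trivial for $j=J$. Suppose that it holds for some $j\ge2$. The prime element $\xi$ does not divide $\varepsilon_j$, so $z_j\in\xi^{i-\beta_j}\varepsilon_j\Ai$. Then \eqref{frob} gives $z_{j-1}\in\varepsilon_{j-1}\Ai$, and the claim follows.

Thus $z_1=\xi^{m_1}\varepsilon_1w$ for some $w\in\Ai$. Put $N=e_n/m_1!$. Comparing classes in $P_1$, we get $w\equiv N$ modulo $\xi^{\alpha_1}\Ai[1/p]$. Since $\alpha_1\ge1$, applying $\theta$ shows that $N\in\Z_p$. Hence $w\equiv N$ modulo $\xi^{\alpha_1}\Ai$. Now \eqref{frob} gives
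$$
z_0\equiv N\varphi(\varepsilon_1)\pmod{\varphi(\xi)^{\alpha_1}\varphi(\varepsilon_1)}.
$$
But $\theta(z_0)=0$, so $p^{\alpha_1}$ divides $N$. Together with \eqref{mj}, this shows that for every odd prime $p\le n$,
$$
v_p(e_n)\ge\fl{n/p}+v_p(m_1!)\ge\frac{3n}{2p}-\frac{3n}{2p^2}-2 .
$$
Multiply by $\ln p$ and sum over $p$. The estimates of Mertens and Chebyshev give $\ln e_n\ge\frac32n\ln n-O(n)$. Since $\ln M_n=\frac32n\ln n+O(n)$, we are done.
\end{proof}

\begin{proof}[Proof of \ref{sharp}(b)]
Fix an odd prime $p\le n$. We must show that $v_p(d_n)\ge v_p(n!)$.

The spectrum $\cY_0$ is $n$-connective, with $\pi_n\cY_0\cong\cO$. So the projection to $\cY_0$ defines a homomorphism
$$
\tau:HC_{n-1}(A,B:I;\Z_p)\to\pi_n(\cY_0)_{hS^1}\cong\cO .
$$
As $\varphi$ is bijective, \eqref{frob} has a solution with $z_0=1$. By \ref{quot} it comes from a class $z\in K_n(A,B:I;\Z_p)$. By \ref{calc}, the image of $\lambda_nz$ in $\Lambda_0=n!\,\cO$ is $n!$. Hence
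\begin{equation}\label{unit}
\tau(\lambda_nz)\notin p\cO .
\end{equation}

We now pass to integral coefficients. Let $\cS_r$ be the triple of \ref{ex} with $\cO/p^r$ in place of $\cO$. Its birelative cyclic homology groups have bounded $p$-power exponent. So do its birelative $K$-groups, by \cite[Thm.~C]{gh2}. Both birelative spectra are therefore $p$-complete, and $z$ has an image $z^{(r)}\in K_n(\cS_r)$. By the naturality in \ref{quot}, there are homomorphisms $\tau_r:HC_{n-1}(\cS_r)\to\cO/p^r$ such that $\tau_r(\lambda_nz^{(r)})$ is the reduction of $\tau(\lambda_nz)$.

For a sequence $k=(k_r)$ of positive integers, consider the Milnor triple
$$
\cS^k=\prod_r\mathrm{Mat}_{k_r}(\cS_r).
$$
For unital rings $R_r$, the product of the categories $\mathrm{Proj}(R_r)$ of finitely generated projective modules is the filtered union, over $k$, of the categories $\mathrm{Proj}(\prod_r\mathrm{Mat}_{k_r}R_r)$. Nonconnective $K$-theory commutes with filtered colimits, and with products of additive categories \cite{carl,kw}. Applying this to the four rings of a triple, we obtain
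$$
\operatorname{colim}_kK_n(\cS^k)=\prod_rK_n(\cS_r).
$$
So for some $k$ there is a class $z'\in K_n(\cS^k)$ which projects to every $z^{(r)}$. Here we identify the groups of $\cS_r$ with those of $\mathrm{Mat}_{k_r}(\cS_r)$ by the corner inclusion, which commutes with $\lambda_n$.

By the definition of $d_n$, there are $y\in HC_{n-1}(\cS^k)$ and an integer $N\ge1$ such that $N(d_n\lambda_nz'-n!\,y)=0$. Projecting to $\cS_r$ and applying $\tau_r$, we get
$$
Nd_n\,\tau(\lambda_nz)\in N\,n!\,\cO+p^r\cO\qquad\text{for every }r.
$$
For large $r$ this says that $d_n\tau(\lambda_nz)\in n!\,\cO$. By \eqref{unit}, $v_p(d_n)\ge v_p(n!)$.
\end{proof}

\appendix

\section{Cyclic bar constructions}

\noindent{\sc Summary.} We prove the two facts about $\Pi(a)$ and $\bar\Pi(a)$ which were used in Section \ref{low}. They are variants of computations in \cite{hm}. Weights are positive elements of $\Z[1/p]$.\qed

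\bigskip

\begin{lem}\label{spheres}
The suspension spectra of $\Pi(a)$ and $\bar\Pi(a)$ are $p$-adically spheres, of dimensions $0$ and $2\fl a$. If $a\notin\Z$, the reduced integral homology of $\bar\Pi(a)$ vanishes below degree $2\fl a$. Both spaces are increasing unions of finite $C_p$-complexes whose homology vanishes above degree $2\fl a+1$.
\end{lem}
\begin{proof}
The reduced homology of $B^{cy}(M)$ with coefficients in a ring $R$ is $HH_*(R[M]/R)$. The ring $\F_p[\Pi]$ is perfect, so its Hochschild homology over $\F_p$ is $\F_p[\Pi]$, in degree zero. The ring $\F_p[\bar\Pi]$ is its quotient by the nonzerodivisor $x$. So its Hochschild homology is the divided power algebra over $\F_p[\bar\Pi]$ on a class of degree $2$ and weight $1$. In weight $a$ this leaves one copy of $\F_p$, in degree $0$ for $\Pi$ and in degree $2\fl a$ for $\bar\Pi$. The first assertion follows.

Both monoids are the unions of the submonoids generated by $t=x^{1/e}$, for $e=p^r$. For these submonoids the parts of weight $a$ are finite complexes. For $\Pi$ their homology lies in degrees $0$ and $1$. For $\bar\Pi$ it is the part of $t$-weight $w=ae$ of $HH_*(\Z[t]/t^e)$. By the periodic resolution, this is computed by a complex with one generator in degree $2\fl{w/e}$ and one in degree $2\fl{(w-1)/e}+1$. This gives the other two assertions.
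\end{proof}

\begin{lem}\label{segal}
Let $S$ be $\Pi(a)\wedge\bar\Pi(a')$ or $\bar\Pi(a)\wedge\bar\Pi(a')$. Let $2m$ be the dimension of the $p$-adic sphere $S^{C_p}$. After $p$-completion, the Frobenius induces isomorphisms
$$
\pi_k(E\otimes S^{C_p})^{hS^1}\to\pi_k(E\otimes S)^{tS^1}\qquad(k\ge2m).
$$
\end{lem}
\begin{proof}
By \ref{spheres} and its proof, $Q=S/S^{C_p}$ is an increasing union of finite $C_p$-complexes which are free away from the base point, and whose homology is uniformly bounded above. The Tate construction commutes with filtered colimits of spectra that are uniformly bounded above. Hence $(G\otimes Q)^{tC_p}=0$ for every abelian group $G$ with trivial action. Passing to the limit over the Postnikov tower of $E$, we get $(E\otimes Q)^{tC_p}=0$. Therefore
$$
(E\otimes S)^{tC_p}\simeq(E\otimes S^{C_p})^{tC_p}\simeq E^{tC_p}\otimes S^{C_p},
$$
and under this equivalence the Frobenius is $\varphi_E\otimes1$.

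By \cite[\S6]{bms}, $\pi_*E=\cO[u]$ with $|u|=2$, and $\varphi_E$ identifies $\pi_*E^{tC_p}$ with $\cO[u^{\pm1}]$. So the fibre of $\varphi_E\otimes1$ has homotopy only in degrees $\le2m-3$. The same is then true of its homotopy fixed points. It remains to recall that $((E\otimes S)^{tC_p})^{hS^1}$ is the $p$-completion of $(E\otimes S)^{tS^1}$ \cite[Lemma II.4.2]{ns}.
\end{proof}

\end{document}
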